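\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amssymb}
\begin{document}

\title{Two-Mode Bose Gas: The Shortest Time for Measuring an Unknown Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to constant factors, the shortest time in which a coherently
controlled Bose gas can measure a modulation frequency lying anywhere in a
continuous band. Swept dark states let $N$ atoms in two momentum states search
a wide band at a rate exceeding the Heisenberg rate $N^2$ by a factor of order
at least $\sqrt N$. With a large enough state space they attain the
Grover--Heisenberg limit with no logarithmic loss. A nonperturbative sum rule
shows that the scheme is optimal in every dimension. In particular, a single
qubit cannot reach that limit in a continuous band.
\end{abstract}

\maketitle

Superradiant and Bragg scattering couple the momentum states of a Bose-Einstein
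condensate coherently \cite{Inouye,Kozuma,Fallani}, and the transfer of atoms
is sensitive to the frequency of the pump light. Bhattacherjee and De
\cite{BD} proposed to read an unknown modulation frequency of the pump from the
time of the first population minimum. They estimated a fractional uncertainty
of $10^{-6}$ in a window of $2.5$ to $6$ recoil frequencies. Later experiments
with spins reached a resolution that improves with the total time $T$ as
$T^{-3/2}$ \cite{Schmitt,Boss}. Coherent control gives $T^{-2}$ once the
frequency is approximately known \cite{Pang,Naghiloo,Gefen}. For a weak signal,
obtaining that first approximation can be the slow step. A band of width $W$
contains $K=W/b$ linewidths of a signal of collective strength $b$, and
scanning them takes a time $K/b$. Allen \emph{et al.} \cite{Allen} proved that
every detector needs a time of order $\sqrt K/b$, which they called the
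Grover--Heisenberg limit. They reached it up to powers of $\ln K$ by attaching
a quantum computer to the sensor. Polloreno and Smith \cite{PS} reduced the
excess to $\sqrt{\ln K}$ with an auxiliary bank of modes. Whether one qubit
alone can give this speedup was left open in Ref.~\cite{Allen}. It can for a
finite list of candidate frequencies \cite{Chen,Liu}. For a continuous band,
Chen \emph{et al.} \cite{Chen} suggested without proof that a bounded number of
qubits cannot.

In this letter we determine the optimal time for every dimension of the sensor,
with no logarithmic gap. This removes the excess factor of
Refs.~\cite{Allen,PS} and proves the suggestion of Ref.~\cite{Chen} for
arbitrary coherent control. We first describe a scheme that attains the optimum
and then show that no other scheme is faster.

We consider $N$ condensed atoms in two momentum states, described by a
collective spin $\hat J$ of length $N/2$. In the frame moving with the light
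grating, a modulation of the pump frequency modulates the energy difference of
the two states \cite{BD}. We take a sinusoidal modulation of constant
excursion, as in Refs.~\cite{Allen,PS,Chen}. With $\hbar=1$ the Hamiltonian is
\begin{equation}
\hat H=\hat H_c(t)+B\cos(\Omega t+\varphi)\,V,\qquad V=2\hat J_z/N .
\label{eq:H}
\end{equation}
The phase $\varphi$ is unknown. The frequency excursion is only known to lie
between $A$ and $2A$, so that $b\le B\le2b$ with $b=NA/2$. The frequency lies
in $[\Omega_0,\Omega_0+W]$, where $\Omega_0,W\ge b$. An auxiliary system of
dimension $D_a\ge1$, which does not feel the signal, may be attached. The total
dimension is $D=(N+1)D_a$.

A measurement consists of runs. In each run we prepare a state, apply any
control Hamiltonian $\hat H_c(t)$, and read out the whole system. Only
classical data pass from one run to the next, and each run may depend on all
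earlier outcomes. As in Ref.~\cite{Allen}, the operations are noiseless and
arbitrarily fast, and the reference clock is ideal. For $D_a=1$, Bragg
couplings and a collisional term $\hat J_z^2$ generate all the controls
\cite{Giorda}. The task is to return $\Omega$ within an error
$\sigma\le W/12$, with probability at least $2/3$, for all allowed $B$,
$\Omega$ and $\varphi$. We prove that the shortest total time is
\begin{equation}
T\asymp\frac{W}{b^2G}+\frac1{\sqrt{b\sigma}},\qquad
G=\min\{d,\sqrt d\,L\},\qquad d=\min\{D,K\},\qquad L=\ln\frac{eK}{d}.
\label{eq:main}
\end{equation}
Here $\lesssim$ denotes an inequality up to a universal constant, and $\asymp$
means that it holds in both directions. The factor $G$ is the gain over a scan.
It is bounded for bounded $D$ and equals $\sqrt K$ for $D\ge K$.

The scheme starts by shaping the coupling. The nonzero eigenvalues of $V$ come
in pairs of opposite sign, and at least $D/4$ pairs have modulus at least
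$1/2$. Rapid exchange of the two states of a pair, with a suitable duty cycle,
multiplies their eigenvalues by any factor in $[-1,1]$ \cite{Viola}. A change
of basis then places the eigenvectors wherever we wish. The error vanishes with
the pulse spacing, uniformly in the signal parameters. A fixed attenuation of
the signal changes Eq.~\eqref{eq:main} only by a constant, so in the
construction we absorb one into $B$ and $b$. Pairs of eigenvalues up to $\pm1$
are then available, and $b/\Omega_0$ is as small a constant as we need.

If $W>\Omega_0$, we search the band one octave at a time. Up to a constant,
$K/G$ grows at least as fast as $\sqrt K$, so the search times of the octaves
are bounded by a geometric series. It is therefore enough to construct the
search for $W\le\Omega_0$.

We arrange $5m$ states, with $m\le D/8$, into $m$ chains with real amplitudes
$(h_k,g_k,x_k,y_k,r_k)$. Writing $c(t)=B\cos(\Omega t+\varphi)$, we choose the
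equations of motion
\begin{equation}
\dot h=Qg,\qquad
\dot g=-Qh+cx,\qquad
\dot x_k=-cg_k+\nu_ky_k,\qquad
\dot y_k=-\nu_kx_k+cr_k,\qquad
\dot r=-cy .
\label{eq:chain}
\end{equation}
Here $Q=b(1-ss^{\mathsf T})$, and $s=(1,\dots,1)/\sqrt m$. These equations have
the form $\dot\Psi=M\Psi$ with $M$ real and antisymmetric, so $iM$ is a
Hamiltonian. Its signal coupling has $2m$ pairs of eigenvalues $\pm1$ and can
be realized as above. The resonances are swept,
\begin{equation}
\nu_k(t)=\nu_0(0)+kR+vt,\qquad k=0,\dots,m-1,\qquad 0\le t\le R/v,
\end{equation}
where $\nu_0(0)\ge\Omega_0$, $b\le R\le W/m$ and $v\le b^2$. Each chain thus
covers an interval of width $R$. The initial state $\Psi_0$ has $g=s$ and all
other amplitudes zero. It is stationary without a signal. The operator $Q$ is
the mixer of analog Grover search \cite{Grover,FG}. Banks of resonances appear
in Refs.~\cite{Allen,PS}, and states of zero energy have served in other
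quantum algorithms \cite{Daems,FGG}. The point of Eq.~\eqref{eq:chain} is that
each chain has such a dark state at \emph{every} detuning, and that its
coupling to $\Psi_0$ has the same sign on both sides of the resonance.

Suppose that $\Omega$ lies in the interval of chain $k_*$, and define
\begin{equation}
\ell=\ln\frac{eR}{b},\qquad \epsilon=\frac{b^2\ell}{v\sqrt m}\ge\frac1{\sqrt m}.
\label{eq:eps}
\end{equation}
We show that an amplitude of order $\epsilon$ moves into this chain. Multiply
$x_k+iy_k$ by $e^{i(\Omega t+\varphi)}$ and drop the counter-rotating terms.
This gives Eq.~\eqref{eq:chain} with $c$ replaced by $\beta=B/2$ and $\nu_k$ by
$\Delta_k=\nu_k-\Omega$. To bound the error, pass to the interaction picture of
the rotations $\Delta_k$. The dropped terms then have amplitude $\lesssim b$
and monotone frequencies $\nu_k+\Omega\ge\Omega_0$, so their time integral has
norm $\lesssim b/\Omega_0$. The whole generator in this picture has norm
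$\lesssim b$. One integration by parts in Duhamel's formula bounds the error in
the state by a constant times
\begin{equation}
\frac b{\Omega_0}\Big(1+\frac{bR}v\Big)\le\frac{2b^2}{mv}\le2\epsilon^2 .
\label{eq:rwa}
\end{equation}
From now on $M$ denotes the rotating-wave generator.

We first bound $\xi=\Psi-\Psi_0$. Let $\Psi_1$ have only the components
$y_k=\beta\Delta_k/[\sqrt m(\Delta_k^2+b^2)]$. Substitution shows that the part
of $M(\Psi_0+\Psi_1)-\dot\Psi_1$ in chain $k$ has norm
$\lesssim b^2/\sqrt{m(\Delta_k^2+b^2)}$. For each of the chains with
$|k-k_*|\le1$, its time integral is $\lesssim\epsilon$. The other chains have
$|\Delta_k|\ge(|k-k_*|-1)R$. Together they contribute a norm
$\lesssim b^2/(R\sqrt m)$ for a time $R/v$. Likewise
$\|\Psi_1\|\lesssim1/\sqrt m$. Since the evolution preserves norms,
\begin{equation}
\|\xi(t)\|\lesssim\epsilon\qquad(0\le t\le R/v).
\label{eq:xi}
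\end{equation}

Next let $M_0$ be the generator with $Q$ replaced by $b$, which decouples the
chains. Put $\kappa=\sqrt{\beta^2+b^2}$ and
$\tan\theta=b\Delta_{k_*}/(\beta\kappa)$ with $|\theta|<\pi/2$. In chain $k_*$
define
\begin{equation}
w=\Big(\frac\beta\kappa\cos\theta,\,0,\,\frac b\kappa\cos\theta,\,0,\,\sin\theta\Big),
\qquad
u=-\dot\theta\,\Big(0,\,\frac{\beta\sin\theta}{b\kappa},\,0,\,\frac{\cos\theta}\beta,\,0\Big).
\end{equation}
These vectors satisfy $M_0w=0$ and $M_0u=\dot w$. Thus $w$ is the normalized
dark state and $u$ is its first adiabatic correction. Let $s_h$ be the state
with $h=s$ and all other amplitudes zero. The antisymmetry of $M$ gives the
exact relation
\begin{equation}
\frac d{dt}\,(w+u)\cdot\xi
=\dot u\cdot\xi+\frac b{\sqrt m}\big[u_g\,s_h\cdot\xi-w_h(1+\Psi_0\cdot\xi)\big].
\label{eq:transfer}
\end{equation}
The angle $\theta$ is monotone, with
$\dot\theta=bv\cos^2\theta/(\beta\kappa)$. Hence $\|u\|$ and
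$\int\|\dot u\|dt$ are $\lesssim v/b^2$, while $\int|u_g|dt\lesssim1/b$.
Moreover $w_h\asymp b/\sqrt{b^2+\Delta_{k_*}^2}$ is positive, and
$\Delta_{k_*}$ sweeps an interval of length $R$ that contains zero. Therefore
$(b/\sqrt m)\int w_h\,dt\asymp\epsilon$. The wings of the resonance supply the
factor $\ell$ in this integral. Integrating Eq.~\eqref{eq:transfer} and using
Eqs.~\eqref{eq:rwa} and \eqref{eq:xi}, we find for the exact final state
\begin{equation}
|w\cdot\Psi|\ge\epsilon\,\big[C_1-C_2(\epsilon+v/b^2)\big],
\label{eq:click}
\end{equation}
with universal positive constants $C_1$ and $C_2$.

We fix the constant $\epsilon=\min\{1,C_1/4C_2\}$ and choose
\begin{equation}
m=\lfloor\min\{D/8,K\}\rfloor,\qquad
R=\min\big\{W/m,\;b\,e^{\epsilon^2\sqrt m-1}\big\},\qquad
v=\frac{b^2\ell}{\epsilon\sqrt m}.
\end{equation}
If $m\ge\epsilon^{-4}$, then $R\ge b$ and $v\le\epsilon b^2$. At the end of the
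run we measure in the basis of Eq.~\eqref{eq:chain}. An outcome in chain $k$
other than $g_k$ nominates the interval of that chain. By
Eq.~\eqref{eq:click}, the correct interval is nominated with probability at
least $(C_1\epsilon/2)^2$. One pass over the band takes $\lceil W/mR\rceil$
runs and a time
\begin{equation}
\Big\lceil\frac W{mR}\Big\rceil\frac Rv
\le\frac{2\epsilon W}{b^2\sqrt m\,\ell}\lesssim\frac W{b^2G}.
\label{eq:pass}
\end{equation}
If $m<\epsilon^{-4}$, then $G$ is bounded, and we simply nominate the whole
band.

Nominations are checked by Ramsey interferometry on one pair of states. Giving
this pair the eigenvalues $\pm\chi(t)/2$ produces the exact relative phase
$\Theta=\int\chi c\,dt$. Place a grid of spacing $ab$ on the full band, where
$a$ is a small constant. To test a grid point $\nu$, take
$\chi=a\cos(\nu t+\alpha)$ for a time $1/ab$, with $\alpha$ uniformly random.
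The point is accepted if the Ramsey state has flipped, which has probability
$\sin^2(\Theta/2)$. For $|\Omega-\nu|\le ab$, the phase $\Theta$ is a sinusoid
in $\alpha$ of amplitude between $0.47$ and $1$, up to an error $O(a)$. The
point is then accepted with a probability bounded below independently of $a$.
For every $\nu$ we have $|\Theta|\le4ab/|\Omega-\nu|$.

In each pass we test once every grid point within $ab$ of a nominated interval.
A run nominates at most one interval, whose tests take a time
$\lesssim R/(ab)^2$. This is at most a constant times the duration of the run.
In the case $m<\epsilon^{-4}$ the tests take a time $\lesssim W/(ab)^2$. A
constant number of passes, independent of $a$, yields an accepted point with
probability at least $0.9$. Summing $\Theta^2$ over the grid shows that the
probability of accepting any point farther than $\Lambda ab$ from $\Omega$ is
$\lesssim1/\Lambda$. We fix $\Lambda$, again independently of $a$, to make this
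less than $0.1$. Thus in a time $\lesssim W/(b^2G)$ we know $\Omega$ within
$\sigma_1=\Lambda ab$, where $\sigma_1/b$ can be made as small a constant as we
need.

The remaining digits come from the quadratic growth of an echo phase
\cite{Pang,Gefen}. At stage $j=1,\dots,J$, with
$J=\lceil\log_2(\sigma_1/\sigma)\rceil$, we hold an estimate $\nu$ such that
$|\Omega-\nu|\le\sigma_j=2^{1-j}\sigma_1$. No stage is needed if
$\sigma\ge\sigma_1$. We use two sequences, each with $\alpha=0$ and $\pi/2$.
The first has $\chi=\cos(\nu t+\alpha)$ for a time $1/b$. The second has
$\chi=-\cos(\nu t+\alpha)$ and then $\chi=+\cos(\nu t+\alpha)$, each for a time
$(b\sigma_j)^{-1/2}$. Every setting is repeated $n_j=n_1\min\{j,J+1-j\}$ times,
in the manner of phase estimation \cite{Higgins}. Let $t_0$ be the start of the
stage and $\zeta=(B/2b)e^{i(\Omega-\nu)t_0+i\varphi}$, so that
$1/2\le|\zeta|\le1$. Direct integration gives the two phases
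\begin{equation}
\Theta_1=\mathrm{Re}(\zeta e^{-i\alpha}),\qquad
\Theta_2=\frac{\Omega-\nu}{\sigma_j}\,\mathrm{Re}(i\zeta e^{-i\alpha}),
\end{equation}
up to errors $\lesssim b/\Omega_0+n_j\sqrt{\sigma_j/b}$ throughout the stage.
We read out a bit of mean $(1+\sin\Theta)/2$. When these errors are small,
Hoeffding's inequality determines $\zeta$ and $i\zeta(\Omega-\nu)/\sigma_j$
within $1/20$, except with a probability exponentially small in $n_j$. Their
ratio gives $\Omega$ within $\sigma_j/2$. We choose $n_1$ so that the failure
probabilities sum to less than $0.1$. Since
$n_j\sqrt{\sigma_j}\lesssim n_1\sqrt{\sigma_1}$, a sufficiently small constant
$a$ makes the errors small at all stages. The stages take a time
$\lesssim\sum_jn_j(b\sigma_j)^{-1/2}\lesssim(b\sigma)^{-1/2}$, and the total
success probability is at least $0.7$. This proves the upper bound in
Eq.~\eqref{eq:main}.

We now show that no scheme is faster. We return to the original meaning of $b$
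and set $B=b$. In the interaction picture of $\hat H_c$, the coupling is a
Hermitian $D\times D$ matrix $V(t)$ with $\|V(t)\|\le1$. Let $U(I)$ be the
propagator over an interval $I$ of length $\tau$. The main step is the sum rule
\begin{equation}
\int_{-\infty}^\infty d\Omega\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\|U(I)-1\|_2^2\le2\pi b^2D\tau,
\label{eq:sum}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. To lowest order in $b$ such a
bound follows from Plancherel's theorem \cite{Polloreno}. Equation
\eqref{eq:sum} holds for all $b\tau$. Our proof follows the trace formulas of
scattering theory \cite{ZS,TT}, which need a function of $\Omega$ that is
bounded and analytic in a half plane. The propagator itself need not be bounded
there, because the sensor can both absorb and emit quanta of the modulation. We
obtain a bounded function by filling the negative sidebands with fictitious
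fermions.

Take $I=[0,\tau]$ and expand $U(I)=\sum_nU_ne^{in\varphi}$. Introduce a ladder
of sidebands $|n\rangle$, each with $D$ internal states, and the shift
$S|n\rangle=|n+1\rangle$. The Dyson series shows that
$U_n=\langle n|\mathcal U|0\rangle$, where $\mathcal U$ is generated by
$\frac b2(e^{i\Omega t}S+e^{-i\Omega t}S^\dagger)V(t)$. We cut the ladder off
at $|n|\le n_c$. This leaves the series for $U_n$ unchanged through order
$n_c$, so by Fatou's lemma it suffices to prove a bound independent of $n_c$.

Let $\rho$ be the fermion state in which the modes are independently occupied,
with probability $P=1$ for $n<0$, $P=1/2$ for $n=0$ and $P=0$ for $n>0$. The
expectation in $\rho$ of the second-quantized $\mathcal U$ is an average of
principal minors. It equals the determinant familiar from counting statistics
\cite{Levitov},
\begin{equation}
Z(\Omega)=\det(1-P+P\,\mathcal U)
=\mathrm{Tr}\Big[\rho\;\mathcal T\exp\Big(-i\int_0^\tau[\Omega E+X(t)]\,dt\Big)\Big].
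\label{eq:Z}
\end{equation}
Here $\mathcal T$ denotes time ordering, and $X$ is the second quantization of
$\frac b2(S+S^\dagger)V$. The operator $E$ is the sum of $n$ over the occupied
modes, minus its smallest possible value. Thus $E\ge0$ and $E\rho=0$, while $X$
changes $E$ by $\pm1$. It follows that $Z$ is entire and that $|Z|\le1$ for
$\mathrm{Im}\,\Omega\le0$.

At $\Omega=-i\eta$ we expand Eq.~\eqref{eq:Z} in $X$. Odd orders vanish. The
term of order $2k$ contains $k$ time intervals in which $E$ is odd, and hence
at least $1$. It is therefore bounded by $(\tau\sup\|X\|^2/\eta)^k/k!$. At
second order only the hops $-1\to0$ and $0\to1$ contribute, each with weight
$1/2$, so that $\mathrm{Tr}[\rho X(t)^2]=b^2\,\mathrm{Tr}\,V^2/4\le b^2D/4$.
Hence
\begin{equation}
|1-Z(-i\eta)|\le\frac{b^2D\tau}{4\eta}+O(\eta^{-2})
\end{equation}
at fixed $n_c$. A bounded analytic function obeys the Poisson inequality
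\[
\ln|Z(-i\eta)|\le\frac1\pi\int\frac{\eta\,\ln|Z(\Omega)|}{\Omega^2+\eta^2}\,d\Omega .
\]
We multiply by $-2\pi\eta$ and let $\eta\to\infty$. Monotone convergence gives
\begin{equation}
-\int\ln|Z(\Omega)|^2\,d\Omega\le\frac\pi2\,b^2D\tau .
\label{eq:trace}
\end{equation}

For real $\Omega$ we have $Z=\det Y$, where
$Y=1-P+\sqrt P\,\mathcal U\sqrt P$ is a contraction by the Cauchy--Schwarz
inequality. Thus $-\ln|Z|^2\ge\mathrm{Tr}(1-Y^\dagger Y)$, and every diagonal
term of this trace is nonnegative. For a unit internal state $\psi$, the
unitarity of $\mathcal U$ gives
\begin{equation}
\|Y|0,\psi\rangle\|^2
=\tfrac14\|(1+U_0)\psi\|^2+\tfrac12\sum_{n<0}\|U_n\psi\|^2
=1-\tfrac14\|(1-U_0)\psi\|^2-\tfrac12\sum_{n>0}\|U_n\psi\|^2 .
\end{equation}
We sum over a basis of states $\psi$ and use $U_n(-\Omega)=U_{-n}(\Omega)$ to
obtain
\begin{equation}
-\ln|Z(\Omega)|^2-\ln|Z(-\Omega)|^2
\ge\tfrac12\|U_0-1\|_2^2+\tfrac12\sum_{n\ne0}\|U_n\|_2^2 .
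\end{equation}
Together with Eq.~\eqref{eq:trace} and Parseval's identity, this proves
Eq.~\eqref{eq:sum}.

Let $\langle\cdot\rangle$ denote the uniform average over $\varphi$ and over
the band, and put $\mu=\pi b^2/W$. Let
$\Gamma(I)=-i\int_Ic(t)V(t)\,dt$ be the first-order part of $U(I)$. For any
unit vector $\psi$ that does not depend on the signal,
\begin{equation}
\big\langle\|U(I)-1\|^2\big\rangle\le\min\{b^2\tau^2,\ \mu d\tau,\ 4\},\qquad
\big\langle\|\Gamma(I)\psi\|^2\big\rangle\le\mu\tau .
\label{eq:two}
\end{equation}
For $D\le K$ the middle bound is Eq.~\eqref{eq:sum}, whose phase-averaged
integrand is even in $\Omega$. For $D>K$ it follows from the two outer bounds,
whose geometric mean is $2b\tau\le\mu K\tau$. The bound on $\Gamma$ is
Plancherel's theorem.

A single state moves more slowly than the first bound in Eq.~\eqref{eq:two}
allows. To see this we bisect the time repeatedly, as in the
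Rademacher--Menshov and Christ--Kiselev arguments \cite{CK}. If $I$ consists of
$I_1$ followed by $I_2$, the remainder $\mathcal R=U-1-\Gamma$ obeys
\begin{equation}
\mathcal R(I)=U(I_2)\mathcal R(I_1)+\mathcal R(I_2)+[U(I_2)-1]\,\Gamma(I_1).
\label{eq:split}
\end{equation}
We apply this to $\psi$ and iterate, with $\tau_j=2^{-j}\tau$. The $2^j$
remainders at depth $j$ are each at most $b^2\tau_j^2/2$, so their sum tends to
zero. We estimate the last term of Eq.~\eqref{eq:split} by Cauchy--Schwarz and
Eq.~\eqref{eq:two}. With $\gamma=\mu d$ this yields
\begin{equation}
\big\langle\|\mathcal R(I)\psi\|\big\rangle
\le\frac{\tau\sqrt\mu}2\sum_{j\ge1}
\min\Big\{b\sqrt{\tau_j},\ \sqrt\gamma,\ \frac2{\sqrt{\tau_j}}\Big\}
\lesssim\tau\sqrt{\mu\gamma}\,\ln\Big(e+\frac b\gamma\Big).
\label{eq:dyadic}
\end{equation}
Indeed the middle entry is the smallest only for
$\gamma/b^2\le\tau_j\le4/\gamma$, and the other terms form two geometric
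series. The logarithm is $\lesssim L$. Since $\psi^\dagger\Gamma\psi$ is
imaginary,
\[
1-\mathrm{Re}\,\psi^\dagger U\psi=\tfrac12\|(U-1)\psi\|^2
=-\mathrm{Re}\,\psi^\dagger\mathcal R\psi .
\]
Using Eq.~\eqref{eq:two} for the middle expression and Eq.~\eqref{eq:dyadic}
for the last, we conclude that every run of length $\tau$ satisfies
\begin{equation}
\big\langle1-\mathrm{Re}\,\psi^\dagger U\psi\big\rangle\lesssim\mu G\tau .
\label{eq:run}
\end{equation}

Adaptive runs are combined by the subadditivity of the squared Hellinger
distance \cite{Jayram}, of which we give a short proof. Let $p$ and $p'$ be the
outcome probabilities without and with the signal. Random choices are counted
as outcomes. After a history $o$, put
$\lambda_o=1-\sum_{o'}\sqrt{p(o'|o)p'(o'|o)}$ for the next run, and let $F_o$
be the same quantity for all remaining runs together. A measurement cannot
reduce the fidelity, so $\lambda_o\le1-\mathrm{Re}\,\psi^\dagger U\psi$. Let
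$\bar F$ and $\varsigma^2$ be the mean and variance of $F_{o'}$ under
$p(\cdot|o)$. Cauchy--Schwarz gives
\begin{equation}
F_o=\lambda_o+(1-\lambda_o)\bar F
+\sum_{o'}\sqrt p\,(\sqrt{p'}-\sqrt p)(F_{o'}-\bar F)
\le\bar F+\lambda_o+\varsigma\sqrt{2\lambda_o}.
\end{equation}
The function $F+F^2$ increases with slope at most $3$ on $[0,1]$. Hence
$F_o+F_o^2\le\bar F+\bar F^2+\varsigma^2+8\lambda_o$. The first three terms on
the right are the mean of $F_{o'}+F_{o'}^2$. By iteration, the value $F$ for
the whole experiment is at most $8$ times the mean of $\sum\lambda_o$ under
$p$. Since $p$ does not depend on $\Omega$ or $\varphi$, Eq.~\eqref{eq:run}
gives $\langle F\rangle\lesssim\mu GT$.

Without a signal, the output falls within $\sigma$ of a uniformly random
$\Omega$ with probability at most $2\sigma/W\le1/6$. With the signal it must do
so with probability at least $2/3$. The total variation distance is at most
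$\sqrt{2F}$, so $\langle F\rangle\ge1/8$ and $T\gtrsim W/(b^2G)$. Finally, two
signals of equal amplitude and initial phase, with frequencies $3\sigma$ apart,
have Hamiltonians that differ by at most $3b\sigma t$. The purified final
states differ in norm by at most $3b\sigma T^2/2$. They must be distinguishable,
which gives the known bound $T\gtrsim(b\sigma)^{-1/2}$ \cite{Pang}. This
completes the proof of Eq.~\eqref{eq:main}.

The time $W/(b^2G)$ is also optimal for the detection problem of
Refs.~\cite{Allen,PS} with $\Omega_0\ge b$. There one decides between $B=0$ and
$B\ge b$. The lower bound needs only a constant total variation distance, so it
is unchanged. For the upper bound, note that our Ramsey tests never accept when
$B=0$. We treat each range $2^jb\le B\le2^{j+1}b$ in turn. For frequencies
above $b_j=2^{j/2}b$, we attenuate the signal to the scale $b_j$ and search a
band of width $\max\{W,b_j\}$. This takes a time $\lesssim2^{-j/2}W/(b^2G)$.
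For frequencies below $b_j$, a Ramsey run with $\chi=1$ and length $2^{-j}/b$
gives a phase that is sinusoidal in the starting time, with amplitude between
$0.9$ and $2$. We perform these runs consecutively for all $j$, after one wait
drawn uniformly from $[0,2\pi/b]$. In both cases the correct $j$ leads to
acceptance with a constant probability, which a constant number of repetitions
raises to $2/3$. Both sums over $j$ converge, so the time is independent of the
largest allowed amplitude.

Light emitted during superradiance is a partial measurement made within a run,
which the model above excludes. Even with arbitrary partial measurements and
feedback, however, the time must satisfy
\begin{equation}
T\gtrsim\frac{W}{b^2\sqrt d\,L^2}.
\label{eq:partial}
\end{equation}
To prove this, record the label of every Kraus operator in a register. The
evolutions $U$ with the signal and $\bar U$ without it are then isometries. Let
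$\Gamma$ be the first-order term and $\mathcal R=U-\bar U-\Gamma$. Equation
\eqref{eq:split} becomes
\[
\mathcal R(I)=U(I_2)\mathcal R(I_1)+\mathcal R(I_2)\bar U(I_1)
+(U-\bar U)(I_2)\,\Gamma(I_1).
\]
For a vector with components $\xi_o$ on the records $o$, define
$|\xi|_*=\sum_o\sqrt{p(o)}\,\|\xi_o\|$. By Cauchy--Schwarz,
$|\xi|_*\le\|\xi\|$ and $|U\xi|_*\le|\xi|_*$. Given a record $o$ at the start
of $I$, let $q_o(I)$ be the maximum of $|(U-\bar U)(I)\psi|_*$ over unit sensor
states $\psi$, with $p$ conditioned on $o$. Then $q_o(I)\le\min\{b\tau,2\}$.
Now let $\gamma\le2b$ be the supremum of $\langle q_o(I)^2\rangle/\tau$ over
all $I$ and all $o$ with $p(o)>0$. Since
\[
|(U-\bar U)(I_2)\xi|_*\le\Big[\sum_op(o)\,q_o(I_2)^2\Big]^{1/2}\|\xi\|,
\]
Eq.~\eqref{eq:dyadic} holds for $|\mathcal R\psi|_*$ with this $\gamma$.

The same estimate holds for $\max_\psi|\mathcal R\psi|_*$ with $\mu$ replaced
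by $\mu D$, because Plancherel's theorem can be summed over $D$ input states.
Using $q_o\le\|\Gamma\|_2+\max_\psi|\mathcal R\psi|_*$ and $q_o\le2$, we get
$q_o^2\le\|\Gamma\|_2^2+4\max_\psi|\mathcal R\psi|_*$. Therefore
\[
\gamma\lesssim\mu D+\sqrt{\mu D\gamma}\,\ln(e+b/\gamma).
\]
With $\gamma\le2b$, this implies $\gamma\lesssim\mu dL^2$. The overlap of
$\mathcal R\psi$ with the unperturbed final state is at most
$|\mathcal R\psi|_*$, and that of $\Gamma\psi$ is imaginary. Equation
\eqref{eq:dyadic} for the whole experiment now gives
$\langle F\rangle\lesssim\mu\sqrt d\,L^2T$, which proves
Eq.~\eqref{eq:partial}. Partial measurements can thus save at most a factor of
order $L^2$. We do not know whether they can save any unbounded factor.

Equation \eqref{eq:main} fixes the memory that a fast search needs. A single
qubit, or any bounded number of qubits, needs a time of order $W/b^2$, the same
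as a scan. The Grover--Heisenberg limit is reached if and only if $D\gtrsim K$,
that is, with $\log_2K-O(1)$ qubits. A condensate carries such a memory in its
own $N+1$ number states. With no auxiliary system its search time is
\begin{equation}
T_{\rm search}\asymp
\begin{cases}
\dfrac{\sqrt W}{(NA)^{3/2}}, & K\le N+1,\\[3mm]
\dfrac{W}{A^2N^{5/2}\min\{L,\sqrt N\}}, & K\ge N+1 .
\end{cases}
\end{equation}
A scan with a Greenberger--Horne--Zeilinger state takes $W/(AN)^2$. For
independent atoms under single-atom control the overlaps multiply, and
Eq.~\eqref{eq:run} applied to each atom gives $T\gtrsim W/(A^2N)$ for every
pulse sequence.

As an example, take $N=100$, $A=2\pi\times1$~Hz and $W=2\pi\times1$~MHz, so
that $K=2\times10^4$ and $G\simeq63$. The scales $NW/b^2$, $W/b^2$ and
$W/(b^2G)$ for independent atoms, an entangled scan and the optimal search are
about $6\times10^3$~s, $64$~s and $1$~s. One further second corresponds to the
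resolution scale $1/(bT^2)\simeq2\pi\times0.5$~mHz. These numbers illustrate
the scaling and are not experimental predictions. The constants in our
construction are large and have not been optimized, and the scheme needs full
control of the collective spin and coherence throughout each run. Under these
conditions the recoil frequency does not restrict the measurable band, and
Eq.~\eqref{eq:main} gives the optimal trade between bandwidth, resolution, time
and size of the sensor.

\begin{thebibliography}{99}
\bibitem{Inouye} S. Inouye \emph{et al.}, Science \textbf{285}, 571 (1999).
\bibitem{Kozuma} M. Kozuma \emph{et al.}, Phys. Rev. Lett. \textbf{82}, 871 (1999).
\bibitem{Fallani} L. Fallani \emph{et al.}, Phys. Rev. A \textbf{71}, 033612 (2005).
\bibitem{BD} A. B. Bhattacherjee and S. De, arXiv:1309.0181.
\bibitem{Schmitt} S. Schmitt \emph{et al.}, Science \textbf{356}, 832 (2017).
\bibitem{Boss} J. M. Boss, K. S. Cujia, J. Zopes, and C. L. Degen, Science \textbf{356}, 837 (2017).
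\bibitem{Pang} S. Pang and A. N. Jordan, Nat. Commun. \textbf{8}, 14695 (2017).
\bibitem{Naghiloo} M. Naghiloo, A. N. Jordan, and K. W. Murch, Phys. Rev. Lett. \textbf{119}, 180801 (2017).
\bibitem{Gefen} T. Gefen, F. Jelezko, and A. Retzker, Phys. Rev. A \textbf{96}, 032310 (2017).
\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, arXiv:2501.07625.
\bibitem{PS} A. M. Polloreno and G. Smith, arXiv:2601.19816 (version of November 2026).
\bibitem{Chen} B. Chen, A. Coladangelo, J. Li, and H. Zhang, arXiv:2611.15057.
\bibitem{Liu} Y.-J. Liu \emph{et al.}, arXiv:2611.21560.
\bibitem{Giorda} P. Giorda, P. Zanardi, and S. Lloyd, Phys. Rev. A \textbf{68}, 062320 (2003).
\bibitem{Viola} L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. \textbf{82}, 2417 (1999).
\bibitem{Grover} L. K. Grover, Phys. Rev. Lett. \textbf{79}, 325 (1997).
\bibitem{FG} E. Farhi and S. Gutmann, Phys. Rev. A \textbf{57}, 2403 (1998).
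\bibitem{Daems} D. Daems and S. Gu\'erin, Phys. Rev. Lett. \textbf{99}, 170503 (2007).
\bibitem{FGG} E. Farhi, J. Goldstone, and S. Gutmann, Theory Comput. \textbf{4}, 169 (2008).
\bibitem{Higgins} B. L. Higgins \emph{et al.}, New J. Phys. \textbf{11}, 073023 (2009).
\bibitem{Polloreno} A. M. Polloreno \emph{et al.}, Phys. Rev. Applied \textbf{19}, 014029 (2023); arXiv:2203.05520.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{TT} T. Tao and C. Thiele, \emph{Nonlinear Fourier Analysis}, arXiv:1201.5129.
\bibitem{Levitov} L. S. Levitov and G. B. Lesovik, JETP Lett. \textbf{58}, 230 (1993).
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001).
\bibitem{Jayram} T. S. Jayram, in \emph{Proceedings of APPROX--RANDOM 2009} (Springer, Berlin, 2009), p.~562; see also D. J. Foster, Y. Han, J. Qian, and A. Rakhlin, arXiv:2404.10122.
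\end{thebibliography}

\end{document}
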